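\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\cA{{\mathcal A}}
\def\cQ{{\mathcal Q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{H\"older Stability for Calder\'on's Problem in High Conductivity Homogenization and a Sharp Threshold for Super-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that lattices of thin, highly conducting rods, of vanishing volume and bounded total conductivity, remove the exponential instability of Calder\'on's inverse problem. Rods in two directions suffice for a scalar unknown, and rods in four directions for an anisotropic one. In the homogenized medium, every bounded measurable conductivity is recovered from boundary measurements by an explicit formula, with no gauge ambiguity. For $C^m$ conductivities the stability is of H\"older type, with optimal exponent $m/(m+4)$. For a lattice of spacing $\eps$ we prove a H\"older estimate which is uniform in $\eps$, up to an additive power of $\eps$, and which allows discontinuous conductivities. These results also hold for the Helmholtz equation at a fixed non-resonant frequency. Finally, we find how much reinforcement is needed. Reinforcements bounded in $L\log^\mu L$ achieve a polynomial resolution if $\mu<1$, whereas for $\mu\geq1$ the resolution is logarithmic, whatever their geometry.
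\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\RR^3$ be a bounded convex open set, and let $d_1,\dots,d_J$, $J\geq2$, be pairwise non-parallel unit vectors. To each $j$ we attach orthonormal coordinates $(y,t)\in\RR^2\times\RR$, with $t$ measured along $d_j$, and a cylinder $C_j=\omega_j\times(0,L_j)$, where $\omega_j$ is a rectangle with integer sides. Each cylinder crosses $\Omega$, in the sense that for some rectangle $\omega_j'\Supset\omega_j$,
\[
\omega_j'\times(0,L_j)\subset\Omega,\qquad \omega_j'\times\{0,L_j\}\subset\partial\Omega .
\]
We call $\Gamma_j=\omega_j\times\{0\}$ the base of $C_j$. The region to be imaged is a non-empty open set $\Omega_0\Subset\bigcap_jC_j$. One can think of a box crossed in two directions, or of a large regular octahedron crossed in the four directions normal to its faces.

Let $1/\eps$ be a large integer and let $\gamma,\kappa>0$. Set
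\begin{equation}\label{eq:scaling}
R=\gamma\eps^3,\qquad \rho=R\exp\Big(-\frac{2\pi}{\gamma\eps^2}\Big),\qquad \alpha=\frac{\kappa\eps^2}{\pi\rho^2}.
\end{equation}
Tile each $\omega_j$ by squares $Y$ of side $\eps$, and pick points $y_Y\in Y$ with $\dist(y_Y,\partial Y)\geq\eps/4$. Each square carries a rod and a sleeve around it,
\[
Q_Y=\{|y-y_Y|<\rho\}\times(0,L_j),\qquad S_Y=\{|y-y_Y|<R\}\times(0,L_j).
\]
We require the sleeves to be pairwise disjoint. This can be arranged by choosing the points one after the other: the $O(1/\eps)$ sleeves which come near $Y\times(0,L_j)$ forbid a part of $Y$ of area $O(R)\ll\eps^2$. Write $Q_\eps$ and $S_\eps$ for the unions of the rods and of the sleeves. The conductivity is
\begin{equation}\label{eq:aeps}
a_\eps=\begin{cases}\alpha I&\text{in }Q_\eps,\\ I&\text{in }S_\eps\setminus Q_\eps,\\ A&\text{in }\Omega\setminus S_\eps,\end{cases}
\end{equation}
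where the symmetric matrix field $A$ is unknown in $\Omega_0$ and equal to $I$ elsewhere. We study the recovery of $A$ from the Dirichlet-to-Neumann map $\Lambda_\eps$ of
\begin{equation}\label{eq:fine}
-\dv(a_\eps\nabla u)+qu=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega .
\end{equation}
The case $q=0$ is impedance tomography. A negative $q$ corresponds to time-harmonic waves.

For fixed $\gamma$ and $\kappa$, the scaling \eqref{eq:scaling} is that of Fenchenko \& Khruslov \cite{FK}. The rods have exponentially small volume, $a_\eps$ is bounded in $L^1$, and the limit equation is non-local, see \cite{BB,BT}. Briane, Capdeboscq \& Nguyen \cite{BCN} obtained uniform gradient bounds away from one family of such rods, and computed the boundary signature of a small defect which keeps a distance $\eps^{17/16}$ from them. Our sleeves are a thinner version of their buffer zone. Their work, like that of Ammari, Bonnetier \& Capdeboscq \cite{ABC}, was prompted by experiments in which a microstructure gave a resolution beyond the diffraction limit \cite{LRTF}. Both papers show that a defect is seen through the effective medium. This leaves the underlying question: can a microstructure make the imaging problem essentially better posed?

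Without rods the problem is severely ill-posed. A smooth scalar conductivity is determined by boundary measurements \cite{Ca,SU}, with a logarithmic modulus of continuity \cite{Al}, and Mandache \cite{Ma} showed that the logarithm cannot be avoided. The instability persists for inclusions \cite{DR} and for rough, uniformly elliptic backgrounds \cite{KRS}. Lipschitz estimates hold for finitely many unknowns \cite{AV}, with constants growing exponentially in a power of their number \cite{Ro}. An anisotropic conductivity is not determined at all, since changes of variables leave the measurements unchanged \cite{KV}.

We prove that crossing rods remove both the instability and the non-uniqueness. If two conductivities of bounded variation produce measurements which differ by at most $\delta$, then
\[
\|A_1-A_2\|_{L^2(\Omega)}\leq C(\delta+\sqrt\eps)^{\theta},
\]
with $C$ and $\theta>0$ independent of $\eps$, see Theorem~\ref{thm:holder}. The voltages used vary on scales much larger than $\eps$, so the rods are not addressed one by one. For the homogenized medium, Theorem~\ref{thm:formula} gives a reconstruction formula for merely measurable $A$, and Theorem~\ref{thm:sharp} gives the exact H\"older exponent in the class $C^m$. We then ask which other microstructures could do the same. Theorem~\ref{thm:LlogL} shows that none can if their conductivity stays bounded in $L\log L$, and Corollary~\ref{cor:threshold} shows that this threshold is sharp.

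The mechanism is as follows. A boundary voltage $e^{\ii\xi\cdot x}$ normally decays at the rate $|\xi|$. The rods carry it through the body and release it into the substrate, where it creates a potential of size $|\xi|^{-2}$. The products of two such potentials, carried by different families, generate all Fourier modes. They replace the exponentially growing solutions of Calder\'on \cite{Ca} and Sylvester \& Uhlmann \cite{SU}, whose scheme we follow in the form given by Alessandrini \cite{Al}. That parallel wires transport a subwavelength pattern from one plane to another is known in physics \cite{BHS}. Resonances of high-contrast inclusions give a different route to enhanced resolution \cite{AZ,GS}; no resonance is used here. We are not aware of an earlier H\"older estimate for an infinite-dimensional class of interior conductivities obtained from a static reinforcement.

Section~\ref{sec:main} contains the stability results. In Section~\ref{sec:osc} we describe the special solutions on which they rest, and deduce Theorems~\ref{thm:formula}--\ref{thm:sharp}. Section~\ref{sec:design} deals with general reinforcements. The special solutions are justified in Sections~\ref{sec:transfer} and~\ref{sec:wave}, and two technical lemmas are proved in Appendix~\ref{sec:app}.

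\section{Main stability estimates}\label{sec:main}

We fix a large number $M$ and assume that
\begin{equation}\label{eq:param}
M^{-1}\leq\gamma/\kappa\leq M,\qquad \eps^M\leq\gamma\leq M .
\end{equation}
Small values of $\gamma$ will only be needed in Section~\ref{sec:design}. The constants $C,c>0$ depend on $M$, on the geometry and on the smoothness exponents, but not on $\eps$, $\gamma$ or $\kappa$.

By the case $\eps=0$ we mean the homogenized system of \cite{BB,BT,BCN}, written for several families:
\begin{equation}\label{eq:hom}
\left\{\begin{aligned}
-\dv(A\nabla u)+qu+\gamma\textstyle\sum_j1_{C_j}(u-V_j)&=0&&\text{in }\Omega,\\
-\kappa\,\partial_t^2V_j+\gamma(V_j-u)&=0&&\text{in }C_j,\\
u&=f&&\text{on }\partial\Omega,\\
V_j&=f&&\text{on }\omega_j\times\{0,L_j\}.
\end{aligned}\right.
\end{equation}
It is the limit of \eqref{eq:fine}, see Remark~\ref{rem:conv}. Let $\lambda=\sqrt{\gamma/\kappa}$. Then $V_j=H_jf+T_ju$, where $H_jf$ is the solution of $\partial_t^2H=\lambda^2H$ with end values $f$, and $T_j=\lambda^2(\lambda^2-\partial_t^2)^{-1}$ with Dirichlet conditions. Both terms are extended by zero outside $C_j$. The first equation becomes
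\begin{equation}\label{eq:L}
Lu=\gamma\sum_jH_jf,\qquad L=-\dv(A\nabla\,\cdot\,)+\cQ,\qquad \cQ=q+\gamma\sum_j(1_{C_j}-T_j).
\end{equation}
For $v,\phi\in H^1_0(\Omega)$ put $\cA_0(v,\phi)=\langle Lv,\phi\rangle$. For $\eps>0$ put
\[
\cA_\eps(v,\phi)=\int_\Omega a_\eps\nabla v\cdot\nabla\phi+qv\phi,\qquad \|v\|_\eps^2=\|v\|_{H^1(\Omega)}^2+\alpha\int_{Q_\eps}|\nabla v|^2 .
\]
We set $Q_0=S_0=\emptyset$ and $\|\cdot\|_0=\|\cdot\|_{H^1(\Omega)}$. All forms are bilinear, without conjugation.

A pair $(A,q)$ of measurable complex coefficients is \emph{admissible} if
\[
A=A^T,\qquad |A|\leq M,\qquad \operatorname{Re}A\geq M^{-1}I,\qquad A=I\text{ in }\RR^3\setminus\Omega_0,\qquad |q|\leq M\gamma,
\]
and if the Dirichlet problem is well posed:
\begin{equation}\label{eq:wp}
\|v\|_\eps\leq M\sup\big\{|\cA_\eps(v,\phi)|:\ \phi\in H^1_0(\Omega),\ \|\phi\|_\eps\leq1\big\}\qquad\text{for all }v\in H^1_0(\Omega).
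\end{equation}
If $\operatorname{Re}q\geq0$, then \eqref{eq:wp} follows from coercivity after enlarging $M$, since $0\leq T_j\leq1$ on $L^2(C_j)$. For waves it is a non-resonance condition.

Let $u_f$ be the solution with datum $f$. We define $\Lambda_\eps(f,g)=\cA_\eps(u_f,u_g)$ for $\eps>0$, and
\[
\Lambda_0(f,g)=\int_\Omega A\nabla u_f\cdot\nabla u_g+qu_fu_g+\sum_j\int_{C_j}\kappa\,\partial_tV_{j,f}\,\partial_tV_{j,g}+\gamma(V_{j,f}-u_f)(V_{j,g}-u_g).
\]
From now on $(A_1,q_1)$ and $(A_2,q_2)$ are admissible pairs with $q_1=q_2$ outside $\Omega_0$. Each solution is orthogonal to the test functions with zero boundary values. Hence Alessandrini's identity holds for all $\eps\geq0$:
\begin{equation}\label{eq:ales}
(\Lambda^1_\eps-\Lambda^2_\eps)(f,g)=\int_{\Omega_0\setminus S_\eps}(A_1-A_2)\nabla u^1_f\cdot\nabla u^2_g+\int_{\Omega_0}(q_1-q_2)\,u^1_fu^2_g .
\end{equation}

For $j\neq l$, let $\nu_{jl}$ be a unit vector orthogonal to $d_j$ and $d_l$. We work under the following hypothesis.
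\begin{itemize}
\item[(D)] Either $A_1$ and $A_2$ are scalar, or there are four directions $d_j$ of which no three are coplanar.
\end{itemize}
It implies the pointwise bound
\begin{equation}\label{eq:det}
|A_1-A_2|\leq C\max_{j\neq l}|(A_1-A_2)\nu_{jl}\cdot\nu_{jl}| .
\end{equation}
Indeed, in the second case each of the four planes $d_j^\perp$ contains three non-parallel vectors $\nu_{jl}$. A quadratic form vanishing at all the $\nu_{jl}$ therefore vanishes on four planes, hence identically.

Fix $\varphi_j\in C_c^\infty(\omega_j)$ equal to $1$ on the projection of $\Omega_0$, and set
\[
s_j(t)=\frac{\sinh\lambda(L_j-t)}{\sinh\lambda L_j},\qquad p_j=\varphi_j(y)\,s_j(t).
\]
For $\xi\perp d_j$, let $f_{j,\xi}=\varphi_je^{\ii\xi\cdot x}$ on $\Gamma_j$ and $f_{j,\xi}=0$ on the rest of $\partial\Omega$. Given $j\neq l$, we also fix a linear decomposition $k=k'+k''$ of the vectors of $\RR^3$, with $k'\perp d_j$ and $k''\perp d_l$.

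\begin{theorem}\label{thm:formula}
Let $\eps=0$, $j\neq l$ and $\nu=\nu_{jl}$. For every $k\in\RR^3$,
\begin{equation}\label{eq:formula}
\lim_{\tau\to\infty}\frac{\tau^2}{\gamma^2}(\Lambda_0^1-\Lambda_0^2)\big(f_{j,\tau\nu-k'},f_{l,-\tau\nu-k''}\big)=\int_{\Omega_0}p_jp_l\Big(\frac1{A_2\nu\cdot\nu}-\frac1{A_1\nu\cdot\nu}\Big)e^{-\ii k\cdot x}\,dx .
\end{equation}
In particular, under {\rm(D)}, $\Lambda_0^1=\Lambda_0^2$ implies that $A_1=A_2$ almost everywhere.
\end{theorem}

\begin{remark}
If $(A_2,q_2)$ is a known reference medium, \eqref{eq:formula} reconstructs $A_1$ by Fourier inversion. No regularity is needed, and $q_1$ may be unknown in $\Omega_0$. The voltage is applied on $\Gamma_j$, and the current is read on the disjoint set $\Gamma_l$.
\end{remark}

To state the estimate for a finite lattice, we test the measurements only against smooth voltages, and we describe the regularity of $A$ by its modulus of continuity in $L^2$:
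\[
\|\Lambda\|=\sup\big\{|\Lambda(f,g)|:\ \|f\|_{C^1(\bar\Omega)},\|g\|_{C^1(\bar\Omega)}\leq1\big\},\qquad \varpi_A(r)=\sup_{|z|\leq r}\|A(\cdot+z)-A\|_{L^2(\RR^3)} .
\]

\begin{theorem}\label{thm:holder}
Assume {\rm(D)} and $\gamma\geq M^{-1}$. Let $0<\beta\leq1$, and suppose that $\varpi_{A_1}(r),\varpi_{A_2}(r)\leq Mr^\beta$ for $r\leq1$. Then, for all sufficiently small $\eps\geq0$,
\[
\|A_1-A_2\|_{L^2(\Omega)}\leq C\big(\|\Lambda^1_\eps-\Lambda^2_\eps\|+\sqrt\eps\big)^{\beta^2/72}.
\]
\end{theorem}

Theorems~\ref{thm:formula} and~\ref{thm:holder} are proved in Section~\ref{sec:fourier}.

\begin{remark}
The case $\beta=1/2$ covers conductivities of bounded variation, and in particular inclusions of finite perimeter. Some additive term is necessary, because Theorem~\ref{thm:LlogL} below applies to each fixed $\eps>0$.
\end{remark}

The exponent in Theorem~\ref{thm:holder} has not been optimized. For the homogenized medium and smooth coefficients we can find the best one. Write $\|\cdot\|_*$ for the norm of bilinear forms on $H^{1/2}(\partial\Omega)$, which is the norm used in \cite{Al}.

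\begin{theorem}\label{thm:sharp}
Assume {\rm(D)}, $\eps=0$, $\gamma\geq M^{-1}$ and $q_1=q_2$. If $\|A_1\|_{C^m(\RR^3)},\|A_2\|_{C^m(\RR^3)}\leq M$ for an integer $m\geq1$, then
\[
\|A_1-A_2\|_{L^\infty(\Omega)}\leq C\,\|\Lambda_0^1-\Lambda_0^2\|_*^{\frac m{m+4}} .
\]
The exponent cannot be increased, even if $q_1=q_2=0$, $A_1=I$ and $A_2$ is real and scalar.
\end{theorem}

The proof is given in Section~\ref{sec:dipole}.

\begin{remark}
With a single family of rods, as in \cite{BCN}, our exponentials only reach the frequencies orthogonal to the rods. We make no claim in that case.
\end{remark}

\section{Solutions carried by the rods and their consequences}\label{sec:osc}

\subsection{Towards the proof of Theorems~\ref{thm:formula} and~\ref{thm:holder}}\label{sec:fourier}

The first ingredient turns an approximate solution of \eqref{eq:L} into an approximation of the solution of \eqref{eq:fine}.

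\begin{proposition}\label{pro:transfer}
Let $(A,q)$ be admissible, let $W\in W^{1,\infty}(\Omega)$ have trace $f$, and let $u=u_f$. For all sufficiently small $\eps\geq0$,
\[
\|u-W\|_{L^2(\Omega)}+\|\nabla u-\nabla W\|_{L^2(\Omega\setminus S_\eps)}\leq C\Big\|LW-\gamma\sum_jH_jf\Big\|_{H^{-1}(\Omega)}+C\gamma\sqrt\eps\,\|W\|_{W^{1,\infty}(\Omega)} .
\]
\end{proposition}

We prove it in Section~\ref{sec:transfer}.

\begin{remark}\label{rem:conv}
Fix $\gamma$, $\kappa$, $f\in C^1(\bar\Omega)$, and a pair which is admissible for all small $\eps\geq0$. Taking for $W$ Lipschitz approximations of the solution of \eqref{eq:hom}, we see that the solutions of \eqref{eq:fine} converge to it in $L^2(\Omega)$.
\end{remark}

The second ingredient, proved in Section~\ref{sec:wave}, describes the field produced by an oscillating voltage.

\begin{proposition}\label{pro:wave}
Let $(A,q)$ be admissible, and let $\tau\geq1$ satisfy $\tau^{-M}\leq M\gamma$. Let $\xi\perp d_j$ with $\tau/2\leq|\xi|\leq2\tau$. Then the solution $u$ with datum $f_{j,\xi}$ satisfies
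\[
\|u\|_{L^2(\Omega_0)}+\Big\|\nabla u-\ii\gamma\,p_je^{\ii\xi\cdot x}\frac{\xi}{A\xi\cdot\xi}\Big\|_{L^2(\Omega_0\setminus S_\eps)}\leq\frac{C\gamma}\tau\Big(\varpi_A(\tau^{-1/4})+\tau^{-1/2}+\tau^2\sqrt\eps\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We allow $\eps\geq0$, for later use. Set
\[
D=p_jp_l\Big(\frac1{A_2\nu\cdot\nu}-\frac1{A_1\nu\cdot\nu}\Big),\qquad \xi=\tau\nu-k',\qquad \xi'=-\tau\nu-k'',
\]
where $D=0$ outside $\Omega_0$. Suppose that $|k|\leq c\tau$, $\tau^{-M}\leq M\gamma$ and $\tau^2\sqrt\eps\leq1$. Then $\xi+\xi'=-k$, and
\[
-\tau^2p_jp_l\,\frac{(A_1-A_2)\xi\cdot\xi'}{(A_1\xi\cdot\xi)(A_2\xi'\cdot\xi')}=D+O\Big(\frac{|k|}\tau\Big).
\]
We insert Proposition~\ref{pro:wave} in \eqref{eq:ales} and use $|S_\eps|\leq C\eps^4$. This gives
\begin{equation}\label{eq:fourier}
\Big|\frac{\tau^2}{\gamma^2}(\Lambda^1_\eps-\Lambda^2_\eps)(f_{j,\xi},f_{l,\xi'})-\widehat D(k)\Big|\leq C\Big((\varpi_{A_1}+\varpi_{A_2})(\tau^{-1/4})+\tau^{-1/2}+\frac{|k|}\tau+\tau^2\sqrt\eps\Big).
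\end{equation}
When $\eps=0$ the right-hand side tends to zero as $\tau\to\infty$, by continuity of translations in $L^2$. This is \eqref{eq:formula}. Uniqueness follows from \eqref{eq:det}, since $p_jp_l\geq c$ in $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Let $\delta=\|\Lambda^1_\eps-\Lambda^2_\eps\|$. The data in \eqref{eq:fourier} have extensions with $C^1$ norm at most $C\tau$. Hence, for $\tau$ large and $|k|\leq K=\tau^{\beta/12}$,
\[
|\widehat D(k)|\leq C\big(\tau^{-\beta/4}+\tau^2\sqrt\eps+\gamma^{-2}\tau^4\delta\big).
\]
On the other hand, $\|\widehat D\|_{L^2(|k|>K)}\leq C\varpi_D(1/K)\leq CK^{-\beta}$. Since $K^{3/2}=\tau^{\beta/8}$, Plancherel's theorem and \eqref{eq:det} yield
\begin{equation}\label{eq:master}
\|A_1-A_2\|_{L^2(\Omega)}\leq C\big(\tau^{-\beta^2/12}+\tau^3\sqrt\eps+\gamma^{-2}\tau^5\delta\big)\qquad\text{if }\tau\geq1\text{ and }\tau^{-M}\leq M\gamma .
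\end{equation}
The estimate is trivial when $\tau$ is bounded or $\tau^2\sqrt\eps>1$, so these cases need not be excluded. Up to here we have not used $\gamma\geq M^{-1}$. Under this assumption every $\tau\geq1$ is allowed, and we take $\tau=(\delta+\sqrt\eps)^{-1/6}$ if $0<\delta+\sqrt\eps\leq1$. The remaining cases are immediate.
\end{proof}

\subsection{Towards the proof of Theorem~\ref{thm:sharp}}\label{sec:dipole}

Throughout this subsection $\eps=0$ and $\gamma\geq M^{-1}$. To obtain the sharp exponent, we replace the two plane waves by two thin beams which cross at a point $x_0\in\Omega_0$.

Let $\nu\perp d_j$ be a unit vector. Let $\Phi$ be a smooth function, constant along $d_j$ and compactly supported in the transverse variable $y$. For a constant symmetric matrix $B$ with $|B|\leq M$ and $\operatorname{Re}B\geq M^{-1}I$, let $\Psi_B$ be the solution of
\begin{equation}\label{eq:Psi}
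-\dv(B\nabla\Psi_B)=\partial_\nu\Phi
\end{equation}
which is constant along $d_j$ and tends to zero as $|y|\to\infty$. It is the planar convolution of $\Phi$ with a kernel homogeneous of degree $-1$, which depends smoothly on $B$. Thus
\begin{equation}\label{eq:Psidecay}
|\Psi_B|\leq C(1+|y|)^{-1},\qquad|\nabla\Psi_B|\leq C(1+|y|)^{-2},
\end{equation}
and the same bounds hold for the derivatives with respect to $B$.

\begin{lemma}\label{lem:dipole}
Let $(A,q)$ be admissible, with $\|A\|_{C^1}\leq M$. For small $h>0$, let $u$ be the solution whose datum is $(\partial_\nu\Phi)((x-x_0)/h)$ on $\Gamma_j$ and zero elsewhere. Set
\[
\varrho=h+\dist(x,x_0+\RR d_j),\qquad G=\gamma h\,s_j(x_0)\,(\nabla\Psi_{A(x_0)})\Big(\frac{x-x_0}h\Big),
\]
so that $|G|\leq Ch^3\varrho^{-2}$. Then $\nabla u=G+G_1+G_2$ in $\Omega_0$, where, for every $\eta>0$,
\[
|G_1|\leq C(h+|x-x_0|)\frac{h^3}{\varrho^2},\qquad\|G_2\|_{L^3(\Omega_0)}\leq Ch^{8/3},\qquad\|G_2\|_{L^6(\Omega_0\cap\{\varrho\geq\eta\})}\leq C_\eta h^{8/3}.
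\]
The constants do not depend on $x_0$.
\end{lemma}

Optimality relies on the fact that the rough part of any field is carried along the rods.

\begin{lemma}\label{lem:local}
Let $A=I$, $q=0$ and $\|f\|_{H^{1/2}(\partial\Omega)}\leq1$. In a fixed neighbourhood of $x_0\in\Omega_0$,
\[
\nabla u_f=F_0+\sum_{j=1}^JF_j+O(|x-x_0|),
\]
uniformly in $f$. Here $F_0$ is a constant vector with $|F_0|\leq C$, and for $j\geq1$ the field $F_j$ is constant along $d_j$ and satisfies $|F_j|\leq C|x-x_0|^{1/2}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:app}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $E=A_1-A_2$ and $\delta=\|\Lambda_0^1-\Lambda_0^2\|_*$.

\smallskip\noindent\emph{First step: the crossing of two beams.}
Fix $j\neq l$ and $\nu=\nu_{jl}$, and write vectors as $z=z_1d_j+z_2d_l+z_3\nu$. Let $\chi\in C_c^\infty(\RR)$ be real, with integral $1$. We apply Lemma~\ref{lem:dipole} to $A_1$ and the family $j$, with $\Phi=\chi(z_2)\chi(z_3)$. We also apply it to $A_2$ and the family $l$, with $\Phi'=\chi(z_1)\chi(z_3)$. The objects of this second beam carry a prime. Both data have $H^{1/2}$ norm at most $Ch^{1/2}$, so \eqref{eq:ales} gives
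\begin{equation}\label{eq:cross}
\Big|\int E\nabla u\cdot\nabla u'\Big|\leq Ch\delta .
\end{equation}

Consider first the terms containing $G_2$ or $G_2'$. We have $\|h^3\varrho^{-2}\|_{L^{6/5}(\Omega_0)}\leq Ch^{8/3}$. Each line parallel to $d_j$ meets $\{\varrho'<\eta\}$ in a set of length at most $C\eta$, so
\[
\|h^3\varrho^{-2}\|_{L^{3/2}(\{\varrho'<\eta\})}\leq C\eta^{2/3}h^{7/3}.
\]
Splitting $\Omega_0$ along $\{\varrho'=\eta\}$ and using H\"older's inequality, we obtain
\[
\int_{\Omega_0}|G+G_1|\,|G_2'|\leq(C\eta^{2/3}+C_\eta h^{1/3})\,h^5 .
\]
The same holds with the beams exchanged, and $\int_{\Omega_0}|G_2||G_2'|\leq Ch^{16/3}$.

Next, $\max(\varrho,\varrho')\geq c(h+|x-x_0|)$. Summing over dyadic shells centred at $x_0$, we find
\[
\int_{\RR^3}(h+|x-x_0|)^{1/2}\frac{h^6}{\varrho^2\varrho'^2}\,dx\leq Ch^{11/2}.
\]
Thus, at the cost of $Ch^{11/2}(\|E\|_\infty+[E]_{C^{1/2}})$, we may drop $G_1$ and $G_1'$, and then replace $E$ by $E(x_0)$ in the whole of $\RR^3$.

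It remains to compute $\int_{\RR^3}E(x_0)G\cdot G'$. The vector $v(z_3)=\int_\RR\nabla\Psi_B\,dz_2$ is orthogonal to $d_j$ and $d_l$, hence parallel to $\nu$. Integrating \eqref{eq:Psi} in $z_2$ shows that $Bv(z_3)\cdot\nu+\chi(z_3)$ is constant, and the constant is zero by \eqref{eq:Psidecay}. So $v=-\chi\,\nu/(B\nu\cdot\nu)$. The second beam is treated in the same way, and Fubini's theorem gives
\[
\int_{\RR^3}E(x_0)G\cdot G'=h^5\gamma^2\,|d_j\times d_l|\,\|\chi\|_{L^2}^2\,\Big(s_js_l\,\frac{E\nu\cdot\nu}{(A_1\nu\cdot\nu)(A_2\nu\cdot\nu)}\Big)(x_0).
\]

\smallskip\noindent\emph{Second step: the estimate.}
We combine these bounds with \eqref{eq:cross} and \eqref{eq:det}, and take the supremum over $x_0$:
\[
\|E\|_\infty\leq Ch^{-4}\delta+Ch^{1/2}[E]_{C^{1/2}}+(C\eta^{2/3}+C_\eta h^{1/3})\|E\|_\infty .
\]
Fix $\eta$, and then $h_0$, so that the last term is absorbed for $h\leq h_0$. By interpolation $[E]_{C^{1/2}}\leq C\|E\|_\infty^{1-1/(2m)}$. Young's inequality gives $\|E\|_\infty\leq C(h^{-4}\delta+h^m)$ for all $h\leq h_0$, and the estimate follows by optimizing in $h$.

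\smallskip\noindent\emph{Third step: optimality.}
Take a non-zero real $\psi\in C_c^\infty(\RR^3)$. The function $\Theta=\partial_{d_1}\cdots\partial_{d_J}\psi$ is non-zero, and its integral vanishes on every line parallel to some $d_j$. Let $A_1=I$ and $A_2=(1+e)I$, where $e=ch^m\Theta((x-x_0)/h)$. Let $f$ and $g$ have unit $H^{1/2}$ norm. By Lemma~\ref{lem:local}, up to an error $O(h)$ on the support of $e$, the product $\nabla u_f^1\cdot\nabla u_g^1$ is a sum of functions each of which is constant along some $d_j$. Therefore
\[
\Big|\int e\,\nabla u^1_f\cdot\nabla u^1_g\Big|\leq Ch^{m+4}.
\]
By the energy estimate, $\|\nabla u^2_g-\nabla u^1_g\|_{L^2}\leq C\|e\nabla u_g^1\|_{L^2}\leq Ch^{m+3/2}$. Hence \eqref{eq:ales} gives $\delta\leq C(h^{m+4}+h^{2m+3})\leq Ch^{m+4}$, whereas $\|A_1-A_2\|_\infty\geq ch^m$.
\end{proof}

\section{Application to the design of reinforcements}\label{sec:design}

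In this section $q=0$ and the unknown is a real scalar $\sigma$. A \emph{reinforcement} is a measurable set $S\subset\Omega$, together with a bounded measurable function $b\geq1$ equal to $1$ outside $S$. The conductivity is $b$ in $S$ and $\sigma$ in $\Omega\setminus S$, and $\Lambda^\sigma$ denotes its Dirichlet-to-Neumann form. The medium \eqref{eq:aeps} is of this type. In what follows, no constant depends on $S$ or on $\sup b$.

\begin{theorem}\label{thm:LlogL}
Let $m\geq1$ be an integer, $0<c_0\leq1/2$ and $B\geq2$. Consider any reinforcement with $\int_\Omega b\log(e+b)\leq B$. For every $\delta\in(0,1/2)$ there are smooth conductivities $\sigma_\pm$, equal to $1$ outside $\Omega_0$, such that $\|\sigma_\pm-1\|_{C^m}\leq c_0$,
\[
\|\Lambda^{\sigma_+}-\Lambda^{\sigma_-}\|\leq\delta\qquad\text{and}\qquad\|\sigma_+-\sigma_-\|_{L^2(\Omega)}\geq c\,\big(B\log^2(B/\delta)\big)^{-\frac{2m+3}3}.
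\]
The constant $c$ depends only on $m$, $c_0$, $\Omega$ and $\Omega_0$.
\end{theorem}

Fix $\beta\in(0,1]$. Let $\Sigma$ be the class of conductivities $\sigma$ with values in $[1/2,2]$, equal to $1$ outside $\Omega_0$, and such that $\varpi_\sigma(r)\leq r^\beta$ for $r\leq1$. The best resolution available at noise level $\delta$, for a budget $B$ in $L\log^\mu L$, is
\[
\mathfrak R_\mu(\delta)=\inf_{(S,b)}\ \sup\big\{\|\sigma_1-\sigma_2\|_{L^2(\Omega)}:\ \sigma_1,\sigma_2\in\Sigma,\ \|\Lambda^{\sigma_1}-\Lambda^{\sigma_2}\|\leq\delta\big\},
\]
where the infimum runs over the reinforcements with $\int_\Omega b\log^\mu(e+b)\leq B$.

\begin{corollary}\label{cor:threshold}
Let $\mu\geq0$, and fix a sufficiently large budget $B$. For small $\delta$,
\[
\mathfrak R_\mu(\delta)\leq C\delta^{\theta}\quad\text{if }\mu<1,\qquad\qquad\mathfrak R_\mu(\delta)\geq c\,|\log\delta|^{-10/3}\quad\text{if }\mu\geq1,
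\]
where $\theta=(1-\mu)\beta^2/(192(1+\mu))$, and the constants may depend on $\mu$ and $B$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:LlogL} with $m=1$ and $c_0$ small. For $\mu<1$, set $n=2\mu/(1-\mu)$ and take the medium \eqref{eq:aeps} with $\gamma=\kappa=\eps^n$. Since $\log(e+\alpha)\leq C/(\gamma\eps^2)$,
\[
\int_\Omega b\log^\mu(e+b)\leq C+C\kappa(\gamma\eps^2)^{-\mu}\leq C .
\]
We use \eqref{eq:master} with $M\geq8n$ and $\tau=\eps^{-1/8}$. It bounds the error by $C(\eps^{\beta^2/96}+\eps^{-2n-1}\delta)$. It remains to choose $\eps$ comparable to $\delta^{1/(2n+2)}$.
\end{proof}

To prove Theorem~\ref{thm:LlogL} we count dimensions, as in \cite{Ma,KRS}. The count uses the determinant argument of Li \& Wang \cite{LW}. Working on surfaces lowers the integrability required of $b$, as Bella \& Sch\"affner \cite{BS} observed in their study of local boundedness. On each surface we use the following theorem of Solomyak \cite{So}.

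\medskip\noindent\emph{Let $P\subset\RR^2$ be a square and let $V\geq0$. For every integer $N\geq1$ there is a subspace of $H^1(P)$, of codimension at most $CN$, on which}
\begin{equation}\label{eq:sol}
\int_PVv^2\leq\frac CN\Big(1+\int_PV\log(e+V)\Big)\int_P|\nabla v|^2 .
\end{equation}
By scaling, $C$ is uniform when the side of $P$ ranges over a compact subset of $(0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:LlogL}]
Choose concentric cubes $K_r\subset\Omega_0$ of half-side $r\in[r_0,2r_0]$. Let $X$ be the Hilbert space of real $H^1$ solutions of $\dv(b\nabla u)=0$ in $\Omega$, modulo constants, with the quadratic form $E(u)=\int_\Omega b|\nabla u|^2$. Set $E_r(u)=\int_{K_r}b|\nabla u|^2$.

\smallskip\noindent\emph{First step: few solutions reach $K_{r_0}$.}
Let $0<\eta<1/2$, and suppose that $E_{r_0}\geq\eta^2E$ on a subspace $\mathcal V\subset X$ of finite dimension $n$. We claim that
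\begin{equation}\label{eq:count}
n\leq CB\log^2(1/\eta).
\end{equation}
We may assume that $n$ is large, and we choose the representatives of the elements of $\mathcal V$ in a linear way. For almost every $r$ they belong to $H^1$ on each face of $K_r$, and
\[
E_r(u)=\int_{\partial K_r}b\,u\,\partial_{\mathbf n}u,\qquad E_r'(u)=\int_{\partial K_r}b|\nabla u|^2 .
\]
The first identity follows by testing the equation with $u$ times a Lipschitz function which is constant on each $\partial K_r$.

Let $B(r)=1+\int_{\partial K_r}b\log(e+b)$. We apply \eqref{eq:sol} on the six faces, with $N$ a small multiple of $n$, and use $b\geq1$. On a subspace of $\mathcal V$ of dimension at least $n/2$, this gives
\[
\int_{\partial K_r}bu^2\leq\frac{CB(r)}nE_r'(u),\qquad\text{hence}\qquad E_r(u)\leq C\Big(\frac{B(r)}n\Big)^{1/2}E_r'(u),
\]
by the Cauchy--Schwarz inequality. Regard $E_r$ as a matrix in an $E$-orthonormal basis of $\mathcal V$. Since $E_r'\geq0$, the min-max principle shows that
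\[
\frac d{dr}\log\det E_r=\operatorname{tr}(E_r^{-1}E_r')\geq c\,n^{3/2}B(r)^{-1/2}.
\]
We have $\int_{r_0}^{2r_0}B(r)\,dr\leq CB$ and $\eta^2E\leq E_{r_0}\leq E_{2r_0}\leq E$. Integrating and using Jensen's inequality, we obtain $2n\log(1/\eta)\geq c\,n^{3/2}B^{-1/2}$, which is \eqref{eq:count}.

By the spectral theorem there is thus an orthogonal decomposition $X=X_1\oplus X_2$ such that $n=\dim X_1$ satisfies \eqref{eq:count} and $E_{r_0}\leq\eta^2E$ on $X_2$.

\smallskip\noindent\emph{Second step: two indistinguishable conductivities.}
Identify the boundary data, modulo constants, with $X$. If $\sigma-1$ is supported in $K_{r_0}$ and $|\sigma-1|\leq1/2$, then Alessandrini's identity and the energy estimate give
\[
|(\Lambda^\sigma-\Lambda^1)(u,v)|\leq C\,E_{r_0}(u)^{1/2}E(v)^{1/2},\qquad u,v\in X .
\]
Suppose that the forms of two such conductivities agree on $X_1\times X_1$. By symmetry, their difference is then bounded by $C\eta\,E(u)^{1/2}E(v)^{1/2}$ on $X\times X$. A datum $f$ has energy at most $\int b|\nabla f|^2\leq CB\|f\|_{C^1}^2$. So for $\eta=c\delta/B$ the difference has norm at most $\delta$.

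Place $n^2+1$ disjoint cubes of side $h=c(n+1)^{-2/3}$ in $K_{r_0}$. In each of them put a rescaled copy $\psi_i$ of a fixed smooth bump, and set
\[
\sigma_z=1+ch^m\sum_iz_i\psi_i,\qquad z\in\mathbb S^{n^2}.
\]
The restriction of $\Lambda^{\sigma_z}$ to $X_1\times X_1$ is a continuous function of $z$ with values in $\RR^{n^2}$. By the Borsuk--Ulam theorem, it takes the same value at some pair $\pm z$. Finally $\|\sigma_z-\sigma_{-z}\|_{L^2}\geq ch^{m+3/2}$, and \eqref{eq:count} gives the stated bound.
\end{proof}

\section{Proof of Proposition~\ref{pro:transfer}}\label{sec:transfer}

For $\eps=0$ the statement is \eqref{eq:wp} applied to $u-W$. Let $\eps>0$ and $N=\|W\|_{W^{1,\infty}}$. The functions $V_j=H_jf+T_jW$ and $Z_j=V_j-W$ are bounded by $CN$ in $W^{1,\infty}(C_j)$, and $\kappa\partial_t^2V_j=\gamma Z_j$. For a square $Y\subset\omega_j$, let $W_Y(t)$, $V_Y(t)$ and $Z_Y(t)$ be the values of $W$, $V_j$ and $Z_j$ at $(y_Y,t)$. There are $O(\eps^{-2})$ squares, and $|S_\eps|^{1/2}\leq C\gamma\eps^2$.

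\smallskip\noindent\emph{First step: the corrector.}
We use the capacity functions of Cioranescu \& Murat \cite{CM}, as in \cite{BT,BCN}. Let $\zeta_Y=1$ in $Q_Y$, $\zeta_Y=0$ outside $S_Y$, and
\[
\zeta_Y=\frac{\gamma\eps^2}{2\pi}\log\frac R{|y-y_Y|}\qquad\text{in }S_Y\setminus Q_Y .
\]
This function is continuous by \eqref{eq:scaling}. Set $U=W+\sum_Y\zeta_Y(V_Y-W)$. Then $U=W$ outside $S_\eps$, and $U=V_Y$ in $Q_Y$. Since $|W-W_Y|\,|\nabla\zeta_Y|\leq CN$, we have
\begin{equation}\label{eq:flux}
a_\eps\nabla U=A\nabla W+\sum_Y\big(Z_Y\nabla\zeta_Y+\alpha V_Y'\,1_{Q_Y}d_j\big)+F,\qquad|F|+|U-W|\leq CN1_{S_\eps}.
\end{equation}
In particular $\|F\|_{L^2}+\|U-W\|_{L^2}\leq CN\gamma\eps^2$.

To restore the boundary values, let $\vartheta(t)=(1-\dist(t,\{0,L_j\})/R)_+$ and
\[
z=\sum_Y\vartheta\,\zeta_Y(W_Y-W).
\]
As $V_Y=W_Y$ at both ends, $U-z=f$ on $\partial\Omega$. Moreover $|z|+|\nabla z|\leq CN$, and $z$ is supported in the part of the sleeves lying within distance $R$ of their ends. Therefore
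\begin{equation}\label{eq:z}
\|z\|_\eps^2\leq CN^2\eps^{-2}R\,(R^2+\kappa\eps^2)\leq CN^2\gamma^2\eps^3 .
\end{equation}

\smallskip\noindent\emph{Second step: the residual.}
Let $v\in H^1_0(\Omega)$. Denote by $v_Y^r(t)$ the mean of $v(\cdot,t)$ on the circle $|y-y_Y|=r$, and by $\hat v_Y(t)$ its mean on the section of the rod. Polar coordinates give
\[
\int_\Omega Z_Y\nabla\zeta_Y\cdot\nabla v=\gamma\eps^2\int_0^{L_j}Z_Y(v_Y^\rho-v_Y^R)\,dt .
\]
The equation for $V_Y$ gives
\[
\alpha\int_{Q_Y}V_Y'\,\partial_tv=\kappa\eps^2\int_0^{L_j}V_Y'\,\hat v_Y'\,dt=-\gamma\eps^2\int_0^{L_j}Z_Y\,\hat v_Y\,dt .
\]
Since $LW-\gamma\sum_jH_jf=-\dv(A\nabla W)+qW-\gamma\sum_j1_{C_j}Z_j$, we deduce from \eqref{eq:flux} that
\begin{multline}\label{eq:res}
\cA_\eps(U,v)-\Big\langle LW-\gamma\sum_jH_jf,v\Big\rangle\\
=\gamma\sum_Y\int_{Y\times(0,L_j)}\Big[(Z_j-Z_Y)v+Z_Y\big(v-v_Y^R+v_Y^\rho-\hat v_Y\big)\Big]+O\big(N\gamma\eps^2\|v\|_{H^1}\big).
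\end{multline}
Here $|Z_j-Z_Y|\leq CN\eps$. For almost every $t$, the planar Poincar\'e and trace inequalities, and a radial integration, give
\begin{gather*}
|v_Y^\rho-\hat v_Y|+\eps^{-1}\|v-v_Y^{\eps/4}\|_{L^2(Y)}\leq C\|\nabla_yv\|_{L^2(Y)},\\
|v_Y^{\eps/4}-v_Y^R|\leq C\big(\log(\eps/R)\big)^{1/2}\|\nabla_yv\|_{L^2(Y)} .
\end{gather*}
By \eqref{eq:param}, $\log(\eps/R)\leq C|\log\eps|$. Hence the right-hand side of \eqref{eq:res} is at most $CN\gamma\sqrt\eps\,\|v\|_{H^1}$ in modulus.

We now apply \eqref{eq:wp} to $u-U+z\in H^1_0(\Omega)$. By \eqref{eq:z}, and since $\cA_\eps(u,v)=0$, the norm $\|u-U\|_\eps$ is bounded by the right-hand side of the proposition. We conclude with \eqref{eq:flux} and the fact that $U=W$ outside $S_\eps$.\qed

\section{Proof of Proposition~\ref{pro:wave}}\label{sec:wave}

We apply Proposition~\ref{pro:transfer} to $W=w+\gamma U$. The function $w$ is a boundary layer, and $\gamma U$ is the potential released by the rods. Write $f=f_{j,\xi}$ and $e_\xi=e^{\ii\xi\cdot x}$.

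\subsection{Estimates for $w$}\label{sec:layer}

By convexity, $\Omega\subset\{0<t<L_j\}$. For $l\neq j$, the set $\bar C_l$ meets $\partial\Omega$ only at points where the normal is $\pm d_l$, so it is disjoint from $\bar\Gamma_j$. Thus
\begin{equation}\label{eq:H}
H_jf=p_je_\xi,\qquad H_lf=0\quad\text{for }l\neq j .
\end{equation}
Fix an open set $\Omega_1$ with $\Omega_0\Subset\Omega_1\Subset\bigcap_lC_l$. Fix a small neighbourhood $N_j$ of $\bar\Gamma_j$ which avoids $\Omega_1$ and the other cylinders, and in which $\Omega$ coincides with $\{t>0\}$. Let $\vartheta_j\in C_c^\infty(N_j)$ be equal to $1$ near $\bar\Gamma_j$. We set
\begin{equation}\label{eq:w}
w=\vartheta_j\,\mathcal Pf,
\end{equation}
where $\mathcal P$ is the Poisson integral of the half-space $\{t>0\}$. Then $w=f$ on $\partial\Omega$, and $Lw=-\Delta w+\cQ w$.

The Fourier transform of $\mathcal Pf$ in $y$ is, up to a phase, $e^{-t|\eta|}\widehat\varphi_j(\eta-\xi)$. Hence $\|w\|_{W^{1,\infty}}\leq C\tau$, and
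\[
\|tw\|_{L^2}^2\leq C\int_{\RR^2}(1+|\eta|)^{-3}|\widehat\varphi_j(\eta-\xi)|^2\,d\eta\leq C\tau^{-3}.
\]
The function $\Delta w$ is supported at a positive distance from $\bar\Gamma_j$, where the Poisson kernel is smooth. Repeated integrations by parts give $|\Delta w|\leq C\tau^{-M-2}\leq C\gamma\tau^{-2}$.

Let $v\in H^1_0(\Omega)$. In $N_j\cap\Omega$ we have $\cQ v=qv+\gamma(1_{C_j}v-T_jv)$, and $|T_jv|\leq Ct\|v(y,\cdot)\|_{L^2}$. The symmetry of $\cQ$ and Hardy's inequality give
\[
\Big|\int_\Omega v\,\cQ w\Big|\leq\|tw\|_{L^2}\,\|t^{-1}\cQ v\|_{L^2(N_j\cap\Omega)}\leq C\gamma\tau^{-3/2}\|v\|_{H^1}.
\]
Altogether,
\begin{equation}\label{eq:Lw}
\|Lw\|_{H^{-1}}\leq C\gamma\tau^{-3/2}.
\end{equation}

\subsection{Estimates for $U$}

Let $r=\tau^{-1/4}$, and let $A_r$ be a mollification of $A$ at scale $r$. It has the same ellipticity bounds as $A$. Its derivatives of order $n$ are $O(r^{-n})$, and $\|A-A_r\|_{L^2}\leq\varpi_A(r)$. Put
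\[
\phi=\frac{p_j}{A_r\xi\cdot\xi},\qquad U=\min(1,\tau t)\,\phi\,e_\xi,\qquad\mathcal E=\varpi_A(r)+\tau^{-1/2}.
\]
Then $U\in H^1_0(\Omega)$, $|U|\leq C\tau^{-2}$ and $|\nabla U|\leq C\tau^{-1}$. The layer $\{t<1/\tau\}$ has volume $O(1/\tau)$, so
\begin{equation}\label{eq:gradU}
\|\nabla U-\ii\phi\,e_\xi\,\xi\|_{L^2}\leq C\tau^{-3/2},\qquad\|A\nabla U-\ii\phi\,e_\xi A_r\xi\|_{L^2}\leq C\tau^{-1}\mathcal E .
\end{equation}
By the choice of $\phi$,
\[
-\dv(\ii\phi\,e_\xi A_r\xi)=p_je_\xi-\ii e_\xi\dv(\phi A_r\xi).
\]
The function $\dv(\phi A_r\xi)$ has $C^1$ norm at most $C\tau^{-1}r^{-2}=C\tau^{-1/2}$. One integration by parts in the direction $\xi$ shows that the last term has $H^{-1}$ norm at most $C\tau^{-3/2}$. Since $\|\cQ U\|_{L^2}\leq C\tau^{-2}$, we obtain
\begin{equation}\label{eq:LU}
\|LU-p_je_\xi\|_{H^{-1}}\leq C\tau^{-1}\mathcal E .
\end{equation}

By \eqref{eq:H}, \eqref{eq:Lw} and \eqref{eq:LU}, the right-hand side in Proposition~\ref{pro:transfer} is at most $C\gamma\tau^{-1}(\mathcal E+\tau^2\sqrt\eps)$. In $\Omega_0$ we have $W=\gamma U$. The result now follows from \eqref{eq:gradU}, because replacing $A_r$ by $A$ in $\phi\,\xi$ costs at most $C\tau^{-1}\mathcal E$ in $L^2$.\qed

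\appendix
\section{Proofs of the technical lemmas}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:dipole}}

The matrix $A$ is Lipschitz and equals $I$ near the boundary of the convex set $\Omega$. Together with \eqref{eq:wp}, this shows that the Dirichlet inverse $L^{-1}$ maps $L^2(\Omega)$ boundedly into $H^2(\Omega)\subset W^{1,6}(\Omega)\cap L^\infty(\Omega)$. By duality, for $F,g\in L^2$,
\begin{equation}\label{eq:dual}
\|L^{-1}(\dv F+g)\|_{L^2}\leq C\big(\|F\|_{L^{6/5}}+\|g\|_{L^1}\big).
\end{equation}
Let $f$ be the datum of $u$, and define $w$ by \eqref{eq:w}. Since $f$ is bounded, has mean zero and is supported in a disc of radius $Ch$, the Poisson formula gives
\[
|w|\leq\frac{Ch^3}{(\varrho+t)^3},\qquad|\Delta w|\leq Ch^3,\qquad|T_jw|\leq C\int_0^{L_j}t|w|\,dt\leq\frac{Ch^3}\varrho .
\]
Therefore $\|Lw\|_{L^1}+\|T_jw\|_{L^2}\leq Ch^3|\log h|$. Moreover $H_jf=\dv F$, where $F=h\,s_j\,\Phi((x-x_0)/h)\,\nu$ satisfies $\|F\|_{L^{6/5}}\leq Ch^{8/3}$. By \eqref{eq:L} and \eqref{eq:dual}, $\|u-w\|_{L^2}\leq Ch^{8/3}$. In the set $\Omega_1$ of Section~\ref{sec:layer} we have $w=0$ and $\cQ w=-\gamma T_jw$. Thus
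\begin{equation}\label{eq:uloc}
-\dv(A\nabla u)=\gamma H_jf-\cQ u\quad\text{in }\Omega_1,\qquad\|u\|_{L^2(\Omega_1)}+\|\cQ u\|_{L^2(\Omega_1)}\leq Ch^{8/3}.
\end{equation}

Let $B(t)$ be the value of $A$ at height $t$ on the axis $x_0+\RR d_j$, and set
\[
P(x)=\gamma h^2s_j(t)\,\Psi_{B(t)}\Big(\frac{x-x_0}h\Big).
\]
By \eqref{eq:Psidecay}, $|P|+|\partial_tP|+\varrho|\nabla_yP|\leq Ch^3/\varrho$ in $\Omega_1$. As $s_j$ and $B$ are Lipschitz, the field $G_1=\nabla P-G$ satisfies the required bound.

Let $\Pi$ be the orthogonal projection onto $d_j^\perp$. By \eqref{eq:Psi}, $-\dv(\Pi B\nabla_yP)=\gamma H_jf$. Since $B$ depends only on $t$, we also have $\partial_t(Bd_j\cdot\nabla_yP)=\dv\partial_t(P\,\Pi Bd_j)$. It follows that
\[
-\dv(A\nabla P)=\gamma H_jf-\dv F_1,\qquad F_1=(A-B)\nabla_yP+(\partial_tP)Ad_j+\partial_t(P\,\Pi Bd_j).
\]
Here $|A-B|\leq C\varrho$, so $|F_1|\leq Ch^3/\varrho$. In particular $\|F_1\|_{L^3(\Omega_1)}\leq Ch^{8/3}$, and $|F_1|\leq C_\eta h^3$ where $\varrho\geq\eta/2$. By \eqref{eq:uloc},
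\[
-\dv\big(A\nabla(u-P)\big)=\dv F_1-\cQ u\quad\text{in }\Omega_1,\qquad\|u-P\|_{L^2(\Omega_1)}\leq Ch^{8/3}.
\]
The interior $W^{1,p}$ estimates for Lipschitz coefficients, with $p=3$ and $p=6$, give the two bounds on $G_2=\nabla(u-P)$.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

All the bounds below are uniform in $f$. The solution $u$ is bounded in $H^1(\Omega)$ and $\Delta u$ is bounded in $L^2(\Omega)$. So, near $x_0$, $u$ is bounded in $H^2\subset C^{1/2}$.

Since $V_j=H_jf+T_ju$, the functions $V_j$ and $\partial_tV_j$, taken at the height of $x_0$, are bounded in $H^{1/2}(\omega_j)$. We solve the equation for $V_j$ from these Cauchy data by variation of constants. Near $x_0$ this gives
\[
V_j=\sum_\pm e^{\pm\lambda t}c_{j\pm}(y)+r_j,
\]
with $r_j$ bounded in $C^{1/2}$ and, after extension, $c_{j\pm}$ bounded in $H^{1/2}(\RR^2)$. The functions $\psi_{j\pm}=\gamma(1-\Delta_y)^{-1}c_{j\pm}$ are bounded in $H^{5/2}(\RR^2)\subset C^{1,1/2}(\RR^2)$. Set $u_j=\sum_\pm e^{\pm\lambda t}\psi_{j\pm}(y)$. By \eqref{eq:hom},
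\[
-\Delta\Big(u-\sum_ju_j\Big)=\sum_j\big(\gamma(r_j-u)+(1+\lambda^2)u_j\big).
\]
The right-hand side is bounded in $C^{1/2}$. By Schauder's estimate, $u-\sum_ju_j$ is bounded in $C^2$ near $x_0$.

Finally, $\nabla u_j$ is Lipschitz in $t$ and of class $C^{1/2}$ in $y$. If $x_0=(y_0,t_0)$ in the coordinates of $C_j$, the lemma therefore holds with $F_0=\nabla u(x_0)$ and $F_j=\nabla u_j(y,t_0)-\nabla u_j(y_0,t_0)$.\qed

\begin{thebibliography}{99}\small
\bibitem{Al} G.~Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988).
\bibitem{AV} G.~Alessandrini, S.~Vessella, Lipschitz stability for the inverse conductivity problem, \emph{Adv. in Appl. Math.} 35 (2005).
\bibitem{ABC} H.~Ammari, E.~Bonnetier, Y.~Capdeboscq, Enhanced resolution in structured media, \emph{SIAM J. Appl. Math.} 70 (2009).
\bibitem{AZ} H.~Ammari, H.~Zhang, Super-resolution in high-contrast media, \emph{Proc. R. Soc. A} 471 (2015).
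\bibitem{BS} P.~Bella, M.~Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, \emph{Comm. Pure Appl. Math.} 74 (2021).
\bibitem{BB} M.~Bellieud, G.~Bouchitt\'e, Homogenization of elliptic problems in a fiber reinforced structure. Non local effects, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998).
\bibitem{BHS} P.~A.~Belov, Y.~Hao, S.~Sudhakaran, Subwavelength microwave imaging using an array of parallel conducting wires as a lens, \emph{Phys. Rev. B} 73 (2006).
\bibitem{BCN} M.~Briane, Y.~Capdeboscq, L.~Nguyen, Interior regularity estimates in high conductivity homogenization and application, arXiv:1110.1192.
\bibitem{BT} M.~Briane, N.~Tchou, Fibered microstructures for some nonlocal Dirichlet forms, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 30 (2001).
\bibitem{Ca} A.~P.~Calder\'on, On an inverse boundary value problem, in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980.
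\bibitem{CM} D.~Cioranescu, F.~Murat, Un terme \'etrange venu d'ailleurs, in \emph{Coll\`ege de France Seminar}, Vol.~II, Pitman, 1982.
\bibitem{DR} M.~Di Cristo, L.~Rondi, Examples of exponential instability for inverse inclusion and scattering problems, \emph{Inverse Problems} 19 (2003).
\bibitem{FK} V.~N.~Fenchenko, E.~Ya.~Khruslov, Asymptotics of solutions of differential equations with a strongly oscillating matrix of coefficients which does not satisfy the condition of uniform boundedness, \emph{Dokl. Akad. Nauk Ukrain. SSR Ser. A} 4 (1981).
\bibitem{GS} A.~Ghandriche, M.~Sini, The Calder\'on problem revisited: reconstruction with resonant perturbations, preprint, 2023.
\bibitem{KRS} H.~Koch, A.~R\"uland, M.~Salo, On instability mechanisms for inverse problems, \emph{Ars Inveniendi Analytica} (2021).
\bibitem{KV} R.~V.~Kohn, M.~Vogelius, Identification of an unknown conductivity by means of measurements at the boundary, \emph{SIAM--AMS Proc.} 14 (1984).
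\bibitem{LRTF} G.~Lerosey, J.~de Rosny, A.~Tourin, M.~Fink, Focusing beyond the diffraction limit with far-field time reversal, \emph{Science} 315 (2007).
\bibitem{LW} P.~Li, J.~Wang, Counting dimensions of $L$-harmonic functions, \emph{Ann. of Math.} 152 (2000).
\bibitem{Ma} N.~Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001).
\bibitem{Ro} L.~Rondi, A remark on a paper by Alessandrini and Vessella, \emph{Adv. in Appl. Math.} 36 (2006).
\bibitem{So} M.~Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, \emph{Israel J. Math.} 86 (1994).
\bibitem{SU} J.~Sylvester, G.~Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987).
\end{thebibliography}
\end{document}
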